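\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tX}{\widetilde X}
\newcommand{\tP}{\widetilde P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Small disks in mean convex manifolds]
{Small disks in mean convex manifolds over a rationally essential base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact manifold with nonnegative scalar curvature and mean convex boundary which maps with nonzero degree to $\D^2\times Y^n$, where $Y$ is rationally essential, for instance aspherical. We prove the sharp inequality between the least area and the least boundary length of disks in $M$ whose boundary is homotopically nontrivial in $\partial M$. Equality holds exactly when $M$ is covered by the product of $\R^n$ with a spherical cap or a Euclidean disk. There is no restriction on the dimension and no spin assumption. For $n\geq5$ the hypothesis on $Y$ is also necessary. Barbosa and Conrado had obtained the inequality for $Y=T^n$, $n\leq 5$, and rigidity for totally geodesic boundary.
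\end{abstract}

\maketitle

\section{Introduction}

On a surface, the Gauss--Bonnet theorem turns a positive lower bound for the curvature into an upper bound for the area. Since the work of Schoen and Yau, stable minimal surfaces have been used to carry this principle to higher dimensions. For a closed Riemannian manifold $(X,g)$, let $\cA(X,g)$ be the infimum of the areas of homotopically nontrivial maps $\Sp^2\to X$. Bray, Brendle and Neves \cite{BBN} showed that a $3$-manifold with $\pi_2\neq0$ and scalar curvature $R_g\geq2$ has $\cA\leq4\pi$, with equality only for quotients of $\Sp^2\times\R$. Zhu \cite{Zhu} extended this to manifolds of dimension $n+2\leq7$ with a map of nonzero degree to $\Sp^2\times T^n$. Recently Bi and Zhu \cite[Proposition 5.1]{BZ} obtained the sharp bound for the homological $2$-systole, with rigidity, in all dimensions and with any enlargeable manifold in place of $T^n$.

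Now let $(M,g)$ be compact with nonempty boundary, and let $H_g$ be the mean curvature of $\partial M$, with the sign that makes it positive for a Euclidean ball. Write $\cF_M$ for the set of immersed disks in $M$ whose boundary lies in $\partial M$ and is not contractible there, and put
\[
\cA(M,g)=\inf_{\Sigma\in\cF_M}|\Sigma|_g,\qquad
\cL(M,g)=\inf_{\Sigma\in\cF_M}|\partial\Sigma|_g .
\]

\begin{theorem}[Ambrozio \cite{Amb}]\label{ambrozio}
If $\dim M=3$, $H_g\geq0$ and $\cF_M\neq\emptyset$, then
\begin{equation}\label{main}
\tfrac12\inf R_g\;\cA(M,g)+\inf H_g\;\cL(M,g)\leq2\pi .
\end{equation}
In case of equality, the universal cover of $M$ is the product of $\R$ with a disk of constant Gaussian curvature $\frac12\inf R_g$ and constant geodesic curvature $\inf H_g$.
\end{theorem}

Barbosa and Conrado \cite{BC} proved \eqref{main} in dimensions $n+2\leq7$, when $R_g>0$, $H_g\geq0$ and $M$ maps with nonzero degree to $\D^2\times T^n$. They described the case of equality when $\partial M$ is totally geodesic, in which case the second term of \eqref{main} is absent.

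Some topological assumption is needed, because \eqref{main} fails for the product of a hemisphere $\Sp^2_+$ with a round $\Sp^n$, $n\geq2$. This leads to the question: \emph{for which manifolds $Y$, and in which dimensions, does a map of nonzero degree to $\D^2\times Y$ force \eqref{main}, and when does equality hold?} Recall that a closed connected oriented $n$-manifold $Y$ is \emph{rationally essential} if its fundamental class has nonzero image in $H_n(B\pi_1(Y);\Q)$. Aspherical manifolds and enlargeable manifolds have this property, and there are rationally essential manifolds which are not enlargeable \cite{BH}. Our main result is the following.

\begin{theorem}\label{thmA}
Let $(M,g)$ be a compact connected oriented Riemannian manifold of any dimension $n+2\geq3$, with $R_g\geq0$ and $H_g\geq0$, not both identically zero. Suppose that there is a map $F:(M,\partial M)\to(\D^2\times Y,\partial\D^2\times Y)$ of nonzero degree, where $Y^n$ is rationally essential. Then $\cF_M\neq\emptyset$ and \eqref{main} holds.

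Equality holds if and only if the universal cover of $(M,g)$ is isometric to $\R^n\times\Sigma_0$, where $\Sigma_0$ is a disk with constant Gaussian curvature $\frac12\inf R_g$ whose boundary has constant geodesic curvature $\inf H_g$.
\end{theorem}

The excluded case $R_g\equiv0$, $H_g\equiv0$ is one in which \eqref{main} has no content. For $n\geq2$ we prove the stronger inequality
\begin{equation}\label{integral}
\inf_{\Sigma\in\cF_M}\Big(\frac12\int_\Sigma R_g+\int_{\partial\Sigma}H_g\Big)\leq2\pi .
\end{equation}
The hypotheses are sharp in two respects (Proposition \ref{sharp}). If $n\geq5$, the theorem fails for \emph{every} $Y$ that is not rationally essential. If $n\geq3$, the assumption $R_g\geq0$ cannot be dropped, in contrast with Theorem \ref{ambrozio}. The proof also gives the closed analogue.

\begin{theorem}\label{thmB}
Let $(X^{n+2},g)$, $n\geq1$, be closed, connected and oriented, with $R_g\geq2$. If $X$ maps with nonzero degree to $\Sp^2\times Y$ and $Y$ is rationally essential, then $\cA(X,g)\leq4\pi$. Equality holds if and only if the universal cover of $X$ is isometric to $\Sp^2\times\R^n$.
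\end{theorem}

We build on two recent developments. The first is the theorem of OpenAI \cite{OAI} that rationally essential manifolds carry no metric of positive scalar curvature. Its key estimate shortens $q$ functions by successive graph deformations, at a cost in scalar curvature proportional to $\log q$. Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ} gave a version for weighted scalar curvature. Proposition \ref{stretch} is a form of that estimate; we include a short proof, but the estimate and the strategy are theirs. Its use on a family of universal covers in Section \ref{closedsec} also follows these papers, and such families go back to \cite{CGM}.

The second is dimension descent past singular sets \cite{BHHSZ,BW,BZ}, applied to Gromov's $\mu$-bubbles \cite{Gro}. Hardy inequalities near the singular set appear in \cite{Bi}. Proposition \ref{descent} is a variant of \cite[Theorem C]{BZ} which produces a sphere and allows a variable lower bound for the curvature. We need both features, because on the double of $M$ the mean curvature becomes scalar curvature concentrated along $\partial M$.

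The paper is organized as follows. Section 2 contains the auxiliary results on slicing and on graph deformations. In Section 3 we prove the inequalities and discuss their hypotheses. Section 4 treats the case of equality.

\section{Weighted slicings and graph deformations}

\subsection{Definitions and notation}
A \emph{weighted manifold} is a triple $(N,g,\mu)$ with $\mu=e^\phi dv_g$ and $\phi$ smooth. Submanifolds carry the restrictions of $g$ and $\phi$. We write
\begin{itemize}
\item $\dv_\mu V=\dv_gV+V(\phi)$, which depends only on $\mu$, and $\Delta_\mu=\dv_\mu\nabla$;
\item $S=S(g,\mu)=R_g-2\Delta\phi-|\nabla\phi|^2$, the weighted scalar curvature;
\item $I=(-1,1)$ and $s_+=\max(s,0)$.
\end{itemize}
For a positive function $v$ we have
\begin{equation}\label{weight}
S(g,v^2\mu)=S(g,\mu)-4v^{-1}\Delta_\mu v .
\end{equation}
Let $N^m$ be oriented and without boundary, $\omega$ a closed $2$-form on $N$, and $F:N\to I^{m-2}$ a smooth proper map. We set $\deg_\omega F=\int_{F^{-1}(y)}\omega$ for a regular value $y$. This equals $\int_NF^*\vartheta\wedge\omega$ for every compactly supported top form $\vartheta$ on $I^{m-2}$ with integral one.

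\subsection{Slicing down to a sphere}
The following lemma takes care of singular sets.

\begin{lemma}\label{hardy}
Let $\Sigma^k$ be a weighted submanifold of a Euclidean space, with bounded mean curvature vector and bounded $|\nabla\phi|$. Let $Z$ be a compact set disjoint from $\Sigma$, of Hausdorff dimension at most $k-7$ (empty if $k<7$). For each $\eps>0$ there is $c>0$ with the following property. For every $T>1$ there are smooth positive functions $v,w$ on $\Sigma$ such that
\[
1\leq v\leq4w,\qquad|\nabla\log v|\leq w,\qquad v\geq T\ \text{ near }Z,
\]
and, for all $\varphi\in C_c^\infty(\Sigma)$,
\begin{equation}\label{hardyineq}
2\int_\Sigma|\nabla\varphi|^2d\mu\geq\int_\Sigma\big(2|\nabla\log w|^2+cw^2-\eps\big)\varphi^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
If $Z=\emptyset$, take $v=w=1$ and $c=\eps$. Otherwise let $s=k-\frac{13}2\geq\frac12$. Let $\rho$ be the Euclidean distance to a point of $Z$. For $p\in\{s,s+4\}$ we have $0<p<k-2$. Since $|\nabla\rho|\leq1$ and $\Delta_\mu\rho^2\geq2k-C\rho$,
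\begin{equation}\label{super}
\Delta_\mu\rho^{-p}\leq-p(k-2-p)\rho^{-p-2}+C'\rho^{-p-1}\leq-2c_0\rho^{-p-2}+C_0,
\end{equation}
with $c_0,C_0>0$ independent of the point. As $\mathcal H^s(Z)=0$, we can cover $Z$ by finitely many open balls $B(z_i,r_i)$, $z_i\in Z$, with $\sum(Tr_i)^s\leq\min\{1,\eps/(2C_0)\}$. For $p\geq0$ put
\[
U_p(x)=1+\sum_i(Tr_i)^s|x-z_i|^{-p},\qquad v=U_s^{1/s},\qquad w=(U_{s+4}/U_s)^{1/4}.
\]
Then $v\geq1$, and $v\geq T$ on the balls. By H\"older's inequality $\log U_p$ is convex in $p$, so
\[
(U_s/U_0)^{1/s}\leq U_{s+1}/U_s\leq w\leq(U_{s+6}/U_{s+4})^{1/2}.
\]
Since $U_0\leq2$ and $|\nabla U_s|\leq sU_{s+1}$, we get $v\leq4w$ and $|\nabla\log v|\leq w$.

For any positive function $U$, expanding $\int|\nabla\varphi-\frac12\varphi\nabla\log U|^2d\mu\geq0$ gives
\[
\int|\nabla\varphi|^2d\mu\geq\int\Big(\frac14|\nabla\log U|^2-\frac{\Delta_\mu U}{2U}\Big)\varphi^2d\mu .
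\]
Add these inequalities for $U=U_s$ and $U=U_{s+4}$. The two gradient terms add up to at least $2|\nabla\log w|^2$. By \eqref{super}, the other two add up to at least
\[
c_0\frac{U_{s+6}-1}{U_{s+4}}-\frac\eps2\geq c_0(w^2-1)_+-\frac\eps2 .
\]
So \eqref{hardyineq} holds with $c=\min\{c_0,\eps/2\}$.
\end{proof}

\begin{proposition}\label{descent}
For each $m\geq2$ there is a constant $C_m$ with the following property. Let $(N^m,g,\mu)$ be oriented and without boundary, possibly incomplete or disconnected. Let $\omega$ be a closed $2$-form and $F:N\to I^{m-2}$ a smooth proper map with $\deg_\omega F\neq0$. Suppose that $\sigma,\ell$ are smooth positive functions with
\begin{equation}\label{hyp}
|dF_i|\leq\ell\ \text{ for all }i,\qquad S\geq\sigma+C_m\ell^2+2|\nabla\log\ell|^2 .
\end{equation}
Then $N$ contains an embedded $2$-sphere $\Sigma_2$ with $\int_{\Sigma_2}\omega\neq0$ and $\int_{\Sigma_2}\sigma\,dA_g\leq8\pi$.
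\end{proposition}

\begin{proof}
We use induction, with $C_2=0$ and $C_m=32C_{m-1}+8\pi^2+1$. If $m=2$, then $N$ is closed and some component $\Sigma_2$ has $\int_{\Sigma_2}\omega\neq0$. The claim follows from
\[
0<\int_{\Sigma_2}\sigma\,dA\leq\int_{\Sigma_2}(R-|\nabla\phi|^2)\,dA\leq4\pi\chi(\Sigma_2).
\]
Let $m\geq3$, and write $F=(\bar F,f)$, where $f$ is the last coordinate.

\emph{Step 1: a $\mu$-bubble.} Let $A=F^{-1}([-\frac34,\frac34]^{m-2})$, and let $N_0$ be a smooth relatively compact open neighborhood of $A$. Fix $r$ so small that the balls $B$ of radius $r$ centered in $A$ are smooth geodesic balls, compactly contained in $N_0$, on which $f$ oscillates by less than $\frac16$. On such a ball the field $\xi=\nabla(\mathrm{dist}^2)/(2r)$ has length at most one and is the outer unit normal on $\partial B$. It satisfies $|\dv_\mu\xi|\leq T_0$, with $T_0$ independent of $B$.

Put $\psi=-4\pi\tan(\pi\zeta)$, where $\zeta:I\to(-\frac12,\frac12)$ is smooth and odd with $0\leq\zeta'\leq1$. Then $|\psi'|\leq\frac14\psi^2+4\pi^2$. Let $h=\ell\,\psi(f)$. Taking $\zeta(\frac12)$ close to $\frac12$, we arrange that, in $N_0$, $h>T_0$ where $f\leq-\frac12$ and $h<-T_0$ where $f\geq\frac12$.

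Let $\Omega$ minimize $\mathrm{Per}_\mu(\Omega;N_0)-\int_\Omega h\,d\mu$ among all subsets of $N_0$ of finite perimeter. The divergence theorem for $\xi$ gives
\[
\mathrm{Per}_\mu(\Omega\cup B;N_0)-\mathrm{Per}_\mu(\Omega;N_0)\leq\mathrm{Per}_\mu(B)-\mathrm{Per}_\mu(\Omega\cap B)\leq T_0\,\mu(B\setminus\Omega).
\]
Hence, up to null sets, $\Omega$ contains the balls centered in $A\cap\{f\leq-\frac23\}$. Likewise it misses those centered in $A\cap\{f\geq\frac23\}$. By interior regularity for almost minimizing boundaries (see \cite{Mag,Sim}), $\partial\Omega\cap N_0$ is a smooth hypersurface outside a relatively closed set of Hausdorff dimension at most $m-8$, which is empty if $m\leq7$. Let $Z$ be the part of the singular set in $A$, and let $\Sigma$ be the regular part in $\{|F|_\infty<\frac34\}$.

Let $\vartheta$ be a top form with integral one and compact support in $(-\frac34,\frac34)^{m-3}$, and let $\chi_0$ increase from $0$ to $1$ inside $(-\frac34,-\frac23)$. Stokes' theorem for $\chi_0(f)\bar F^*\vartheta\wedge\omega$ on $\Omega\cap A$ gives $\int_\Sigma\bar F^*\vartheta\wedge\omega=\pm\deg_\omega F$. The compact set $\bar F(Z)$ has measure zero. So we may fix a regular value $y\notin\bar F(Z)$ of $\bar F|_\Sigma$ with $|y|_\infty<\frac14$. Taking $\vartheta$ supported near $y$, we find
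\begin{equation}\label{fibre}
\int_{\Sigma\cap\bar F^{-1}(y)}\omega\neq0 .
\end{equation}

\emph{Step 2: stability.} Let $\nu$ be the outer normal of $\Sigma$ and $B_\Sigma$ its second fundamental form. The first variation gives $H_\Sigma+\nu(\phi)=h$. The second gives $\int|\nabla\varphi|^2d\mu\geq\int J\varphi^2d\mu$ for $\varphi\in C_c^\infty(\Sigma)$, where
\[
J=\Ric(\nu,\nu)+|B_\Sigma|^2-\nabla^2\phi(\nu,\nu)+\nu(h).
\]
By the Gauss equation and the identity $\nabla^2\phi(\nu,\nu)=\Delta\phi-\Delta_\Sigma\phi-H_\Sigma\nu(\phi)$,
\[
2J=S-S_\Sigma+|B_\Sigma|^2+h^2+2\nu(h).
\]
Moreover,
\[
h^2+2\nu(h)\geq\ell^2\big(\tfrac12\psi^2-2|\psi'|\big)-2\nu(\log\ell)^2\geq-8\pi^2\ell^2-2\nu(\log\ell)^2 .
\]
From now on gradients are taken on $\Sigma$. By \eqref{hyp},
\begin{equation}\label{stab}
\int_\Sigma(2|\nabla\varphi|^2+S_\Sigma\varphi^2)\,d\mu\geq
\int_\Sigma\big(\sigma+(32C_{m-1}+1)\ell^2+2|\nabla\log\ell|^2\big)\varphi^2d\mu .
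\end{equation}

\emph{Step 3: avoiding the singular set.} Embed $N$ isometrically in a Euclidean space. Since $A$ is compact and $H_\Sigma=h-\nu(\phi)$, Lemma \ref{hardy} applies to $\Sigma$ and $Z$. Let $c$ correspond to $\eps=\min_A\ell^2$. Choose $\kappa>0$, then $\tau\in(0,1)$, then $T$, so that
\[
2C_{m-1}\kappa^2\leq c,\qquad\tau(1+16\max_A\ell)\leq\kappa,\qquad4T^\tau|\bar F-y|_\infty>1\ \text{ on }Z .
\]
With $v,w$ from the lemma, define
\[
F'=4v^\tau(\bar F-y),\qquad N'=\{x\in\Sigma:|F'(x)|_\infty<1\},\qquad\ell'=4\ell+\kappa w .
\]
The set $N'$ avoids a neighborhood of $Z$, and $|\bar F|_\infty<\frac12$, $|f|\leq\frac23$ on it. So $N'$ is relatively compact in $\Sigma$, and $F':N'\to I^{m-3}$ is proper. By \eqref{fibre}, $\deg_\omega F'\neq0$. Since $v^\tau\leq1+\tau v\leq1+4\tau w$, on $N'$ we have $|dF'_i|\leq4v^\tau\ell+\tau w\leq\ell'$.

Next, $\ell'^2\leq32\ell^2+2\kappa^2w^2$, and $\nabla\log\ell'$ is a convex combination of $\nabla\log\ell$ and $\nabla\log w$. Adding \eqref{hardyineq} to \eqref{stab}, we see that the operator
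\[
-4\Delta_\mu+S_\Sigma-\big(\sigma+C_{m-1}\ell'^2+2|\nabla\log\ell'|^2\big)
\]
is nonnegative on $C_c^\infty(\Sigma)$. Take a smooth compact neighborhood of $\overline{N'}$ in $\Sigma$. On each of its components, multiply the weight by the square of a first eigenfunction of this operator, with Dirichlet condition if the component has boundary. By \eqref{weight}, the data $(N',F',\ell')$ now satisfy \eqref{hyp} in dimension $m-1$. The metric is still the induced one, so the induction hypothesis gives the sphere.
\end{proof}

\subsection{Geometric formulas for graph deformations}
Fix an integer $q\geq3$ and put $\delta=1/q$, $\theta=1/\log q$. Fix a smooth function $\chi$ on $[0,\infty)$ with $\chi=0$ on $[0,1]$, $\chi=1$ on $[2,\infty)$ and $0\leq\chi'(t)\leq4t^{-3}$. It exists because $\int_1^24t^{-3}dt>1$. Define
\[
a(t)=\big(1+(\delta^2+\chi(t))t^2\big)^{-1/2},\qquad b(t)=\sqrt{1-a(t)^2}.
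\]
Directly from the definitions,
\begin{equation}\label{ab}
b'>0,\qquad b\leq\delta\ \text{ on }[0,1],\qquad ta\leq2,\qquad-2\leq ta'/a\leq0 .
\end{equation}
Given a smooth function $u$ on $(N,g,\mu)$, put $t=|du|_g$, $\nu=\nabla u/t$ and
\[
\hat g=g+(\delta^2+\chi(t))\,du\otimes du,\qquad V=b(t)\nu=a(t)\sqrt{\delta^2+\chi(t)}\,\nabla u .
\]
Both $\hat g$ and $V$ are smooth, also where $du=0$, and
\begin{equation}\label{inverse}
\hat g^{-1}=g^{-1}-V\otimes V,\qquad|du|_{\hat g}=ta\leq2 .
\end{equation}
The measure $\mu$ is kept fixed throughout.

\begin{lemma}\label{formula}
Let $h=\dv_\mu V$. Where $du\neq0$,
\[
S(\hat g,\mu)\geq S(g,\mu)+h^2+2V(h)+\nu(b)^2 .
\]
\end{lemma}

\begin{proof}
Locally write $g=t^{-2}du^2+g_u$ and $\mu=e^\Phi du\,dv_{g_u}$, so that $\Phi=\phi-\log t$. Let $B$ be the second fundamental form of the level sets, and let $\top$ indicate derivatives along them. For a vector field $U$ put $Q(U)=(\dv_\mu U)^2+2U(\dv_\mu U)$. The Gauss and Riccati equations give
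\[
R_g=R_{g_u}-2t\Delta^\top(t^{-1})-2\nu(\tr B)-(\tr B)^2-|B|^2 .
\]
Also $\Delta\phi=\Delta^\top\phi-\langle\nabla^\top\log t,\nabla^\top\phi\rangle+\nu\nu\phi+(\tr B)\nu\phi$. Together these give
\[
S(g,\mu)=\big(R_{g_u}-2\Delta^\top\Phi-|\nabla^\top\Phi|^2\big)-|\nabla^\top\log t|^2-|B|^2-Q(\nu).
\]
Passing to $\hat g$ leaves $g_u$ and $\Phi$ unchanged and replaces $t,B,\nu$ by $at,aB,a\nu$. By \eqref{ab}, $|\nabla^\top\log(at)|\leq|\nabla^\top\log t|$. Hence $S(\hat g,\mu)-S(g,\mu)\geq Q(\nu)-Q(a\nu)$. For any function $f$,
\[
Q(f\nu)=f^2Q(\nu)+2(\dv_\mu\nu)\,\nu(f^2)+\nu\nu(f^2)-\nu(f)^2 .
\]
Add this identity for $f=a$ and $f=b$. Since $a^2+b^2=1$, the result is
\[
Q(\nu)-Q(a\nu)=Q(V)+\nu(a)^2+\nu(b)^2 .\qedhere
\]
\end{proof}

Now let $(X^m,g_0,\mu)$ be closed and connected, and lift $g_0$ and $\mu$ to the universal cover $\tX$. We call a tensor on $\tX$ \emph{bounded} if it is bounded together with each of its $g_0$-covariant derivatives. A family of such tensors is \emph{smooth} if it is smooth in each uniform H\"older norm $C^{k,1/2}$. For $\rho>0$ and $|s|<\rho$ put
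\[
\psi(s)=\frac{4\pi}{\theta\rho}\tan\frac{\pi s}{2\rho},\qquad\lambda=\frac{2\pi^2}{\theta\rho^2},\qquad\beta=(b^2+\delta^2)^{(1-\theta)/2}.
\]
Since $\delta^{-\theta}=e<3$, we have
\begin{equation}\label{beta}
\psi'=\lambda+\frac\theta8\psi^2,\qquad\max(b,\delta)\leq\beta\leq3(b+\delta),\qquad0\leq b\frac{d\beta}{db}\leq(1-\theta)\beta .
\end{equation}

\begin{lemma}\label{pde}
Let $g\geq g_0$ be a bounded metric on $\tX$, and let $x$ be a bounded function with $|dx|_g\leq4$. There is a unique bounded function $u$ with $\sup|u-x|<\rho$ and
\begin{equation}\label{eq}
\dv_\mu V=\beta\,\psi(u-x).
\end{equation}
Smooth families of data give smooth families of solutions, and
\begin{equation}\label{loss}
S(\hat g,\mu)\geq S(g,\mu)-6\lambda\big(V(x)^2+8\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla V=\mathsf A\circ\nabla^2u$, where $\mathsf A$ is symmetric with eigenvalue $b'$ on $\nu$ and $b/t$ on $\nu^\perp$. So \eqref{eq} is uniformly elliptic as long as $t$ is bounded. In the maximum principle arguments below we may assume that suprema are attained. Indeed, translate a maximizing sequence into a compact set by deck transformations, and take a $C^\infty_{\rm loc}$ limit of the translated data and solutions. The limit satisfies the same equation and the same bounds.

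At a positive maximum of the difference $u_1-u_2$ of two solutions, the gradients agree, and ellipticity gives $\psi(u_1-x)\leq\psi(u_2-x)$. This is impossible, which proves uniqueness.

For existence, replace $x$ by $sx$ with $s\in[0,1]$. At $s=0$ the solution is $u=0$. The linearized operator is uniformly elliptic, with zeroth order coefficient $-\beta\psi'\leq-\delta\lambda$. It is therefore an isomorphism $C^{k+2,1/2}\to C^{k,1/2}$. This gives openness in $s$, and also smooth dependence on the data.

For closedness we need a priori estimates; we write $x$ for $sx$. At a maximum or minimum of $u-x$ we have $du=dx$ and the Hessians are ordered. Hence $|\psi(u-x)|\leq C$, and $u-x$ stays in a fixed compact subinterval of $(-\rho,\rho)$. At a positive maximum of $t$ we have $\nabla_\nu\nabla u=\nabla t=0$ and $\nabla^2t\leq0$. Since $\nabla_\nu V=\mathsf A\nabla t$, commuting derivatives at this point gives
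\[
\nu(\dv_\mu V)=\tr(\mathsf A\nabla^2t)-bt^{-2}|\nabla^2u|^2-(\Ric_g-\nabla^2\phi)(\nu,V)\leq C .
\]
By \eqref{eq}, the left side equals $\beta\psi'\cdot(t-\nu(x))$ there. Thus $t\leq4+C/(\delta\lambda)$. The interior H\"older gradient estimate and the Schauder estimates \cite[Chapters 13 and 6]{GT} now bound all derivatives of $u$. This proves existence.

To prove \eqref{loss}, insert $h=\beta\psi$ into Lemma \ref{formula}. Put $D=(V(x)-bt)_+$, so that $D\leq4b\leq4\beta$. Using $V(u)=bt$, completing a square, and applying \eqref{beta}, we get
\begin{align*}
S(\hat g,\mu)-S(g,\mu)&\geq\beta^2\psi^2+2b\frac{d\beta}{db}\psi\,\nu(b)+\nu(b)^2+2\beta\psi'\cdot(bt-V(x))\\
&\geq\theta\beta^2\psi^2-2\beta\Big(\lambda+\frac\theta8\psi^2\Big)D\ \geq\ -2\lambda\beta D .
\end{align*}
Suppose $D>0$. If $t\leq1$ then $b\leq\delta$, and if $t\geq1$ then $b<V(x)$. In both cases $\beta\leq3(V(x)+2\delta)$. Since $D\leq V(x)\leq4$, we obtain \eqref{loss} where $du\neq0$. It extends to the closure of this set by continuity. On the remaining open set $\hat g=g$.
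\end{proof}

\begin{proposition}[after \cite{OAI,MWXYZ}]\label{stretch}
Fix $L,\eps>0$. To each $q$-tuple of bounded functions $x_1,\dots,x_q$ on $\tX$ with $|dx_j|_{g_0}\leq L$ one can assign a bounded metric $\hat g\geq g_0$ and bounded functions $u_1,\dots,u_q$ with
\[
|u_j-x_j|<\tfrac13,\qquad|du_j|_{\hat g}\leq\eps,\qquad S(\hat g,\mu)\geq S(g_0,\mu)-CmL^2\log q .
\]
Here $C$ is an absolute constant. The assignment commutes with deck transformations and takes smooth families to smooth families.
\end{proposition}

\begin{proof}
Suppose first that $|dx_j|_g\leq4$ for a bounded metric $g\geq g_0$. Apply Lemma \ref{pde} to $x_1,\dots,x_q$ in turn, each time with the metric produced by the previous step. We obtain functions $u_j$, fields $V_j$ and a final metric $g'\geq g$, with $|u_j-x_j|<\rho$ and $|du_j|_{g'}\leq2$. By \eqref{inverse},
\[
\sum_jV_j(x_j)^2\leq16\sum_j|V_j|_g^2=16\tr_g(g^{-1}-g'^{-1})\leq16m .
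\]
So, by \eqref{loss}, $S$ decreases by at most $6\lambda(16m+8)$.

After rescaling the functions, this says the following. A common gradient bound $L'$ can be halved, while each function moves by less than $\rho'$ and $S$ decreases by at most $Cm(L'/\rho')^2\log q$. Do this with $L'=2^{-i}L$ and $\rho'=\frac19(\frac23)^i$ for $i=0,1,\dots$, until the gradient bound is at most $\eps$. The displacements add up to less than $\frac13$, and the losses form a geometric series of ratio $\frac9{16}$. The last assertion follows from uniqueness and smooth dependence in Lemma \ref{pde}.
\end{proof}

\section{Proof of the inequality}

\subsection{Closed manifolds}\label{closedsec}

\begin{proposition}\label{closed}
Let $(X^{n+2},g,\mu)$, $n\geq1$, be closed, connected and oriented, with $S>0$, and let $\Gamma=\pi_1(X)$. Let $\omega$ be a closed $2$-form, and let $\alpha_X$ be the pullback of a class $\alpha\in H^n(B\Gamma;\Q)$. Suppose that $\langle\alpha_X\cup[\omega],[X]\rangle\neq0$. Then for each $\eps_0\in(0,1)$ there is a smooth map $f:\Sp^2\to X$ with
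\[
\int_{\Sp^2}f^*\omega\neq0,\qquad(1-\eps_0)\int_{\Sp^2}(S\circ f)\,dA_{f^*g}\leq8\pi .
\]
\end{proposition}

\begin{proof}
Let $r$ be large. In this proof $C$ denotes constants depending only on $(X,g)$.

\emph{Step 1: a nerve and a parameter space.} Fix $o\in\tX$, and let $B_\gamma$ be the open ball of radius $r$ about $\gamma o$, for $\gamma\in\Gamma$. Choose a smooth function $\Phi:\tX\to[0,1]$, supported in $B(o,r)$ and equal to $1$ within distance $\operatorname{diam}X$ of $o$, with $|d\Phi|\leq2/r$. Put $\Phi_\gamma=\Phi\circ\gamma^{-1}$.

Each $B_\gamma$ meets at most $d\leq e^{Cr}$ of the balls, itself included. So $\Gamma$ can be partitioned into subsets $\Gamma_1,\dots,\Gamma_d$, each indexing pairwise disjoint balls. Let $K$ be the nerve of the cover $\{B_\gamma\}$, with the $\ell^1$ metric of barycentric coordinates. It is a connected locally finite complex of dimension less than $d$, on which $\Gamma$ acts properly and cocompactly.

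The $(d+1)$-skeleton of a countable model of $B\Gamma$ is homotopy equivalent to a locally finite simplicial complex of dimension at most $d+1$. It is therefore homotopy equivalent to an open set $P\subset\R^l$, where we choose $l\in\{2d+3,2d+4\}$ so that $k=l+n$ is odd. The universal cover $\tP$ is $d$-connected, and its deck group $\Gamma$ preserves the orientation and the flat metric. Using diagonal actions, set
\[
E=(\tP\times\tX)/\Gamma,\qquad W=(\tP\times K)/\Gamma .
\]
Then $E$ is an oriented manifold of dimension $k+2$, and the projection $\Pi:E\to X$ is a bundle with fiber $\tP$.

\emph{Step 2: a map from $W$ to a sphere.} We claim that some class $\tau\in H_c^l(W;\Q)$ has integral one on every $\tP\times\{z\}$, $z\in K$. This makes sense because $\tP\times\{z\}\to W$ is proper.

Subdivide $K$ barycentrically, so that the finite stabilizer $\Gamma_s$ of each open simplex $s$ fixes $s$ pointwise. Let $W_i$ be the part of $W$ over the $i$-skeleton. Then $W_i\setminus W_{i-1}$ is a finite disjoint union of oriented manifolds $(\tP/\Gamma_s)\times s$. The class $\tau$ clearly exists on $W_0$. The obstruction to extending it from $W_{i-1}$ to $W_i$ lies in
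\[
H_c^{l+1}(W_i\setminus W_{i-1};\Q)\cong\bigoplus_sH_{i-1}(\tP/\Gamma_s;\Q).
\]
For $i=1$, its component at an edge is a multiple of the difference of the integrals at the two endpoints, which is zero. For $2\leq i\leq\dim K$ the group vanishes, since $\tP$ is $d$-connected and $\Gamma_s$ is finite. This proves the claim.

Let $\alpha_W$ be the pullback of $\alpha$ by the classifying map of the covering $\tP\times K\to W$. By a theorem of Serre \cite{Ser}, a rational cohomology class of odd degree $k$ on a finite complex has a nonzero multiple that is pulled back from the generator of $H^k(\Sp^k)$. Apply this after collapsing the complement of a large finite subcomplex of $W$. We get a map $G:W\to\Sp^k$, equal to a base point $*$ outside a compact set, which represents a nonzero multiple of $\tau\cup\alpha_W\in H^k_c(W;\Q)$. By approximation we may assume that the lift of $G$ to $\tP\times K$ is locally Lipschitz, with a uniform constant. For each $r$ we fix such a map $G$.

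\emph{Step 3: deforming the copies of $\tX$.} Triangulate $P$. For $0\leq i\leq l$, let $O_i$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $i$-simplices. These sets cover $P$, and each is a disjoint union of contractible open sets. So the preimage of $O_i$ in $\tP$ is a disjoint union $\bigsqcup_\gamma\gamma\widetilde O_i$ of copies of $O_i$. Choose smooth functions $\chi_i:P\to[0,1]$, supported in $O_i$, with $\max_i\chi_i\equiv1$, and lift them to $\tP$.

For $j=(i,c)$ with $1\leq c\leq d$, let $\Gamma_j(p)=\gamma\Gamma_c$ if $p\in\gamma\widetilde O_i$, and let $\Gamma_j(p)=\emptyset$ if $p$ does not lie over $O_i$. Define
\[
x_j(p,y)=\chi_i(p)\sum_{\gamma\in\Gamma_j(p)}\Phi_\gamma(y),\qquad(p,y)\in\tP\times\tX .
\]
These functions are $\Gamma$-invariant, and $\max_jx_j\equiv1$. They are smooth families of bounded functions of $y$, with gradients at most $2/r$. Their number is $q=(l+1)d$, so $\log q\leq Cr$.

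Let $\eps>0$, and apply Proposition \ref{stretch} for each $p$. We get an equivariant smooth family of metrics $\hat g_p\geq g$ and invariant smooth functions $u_j$ with
\[
|u_j-x_j|<\tfrac13,\qquad|d_yu_j|_{\hat g_p}\leq\eps,\qquad S(\hat g_p,\mu)\geq S-C/r .
\]
Now fix $r$ so that $C/r<\frac12\eps_0\min S$. This fixes $q$ and $G$, independently of $\eps$.

\emph{Step 4: a map from $E$ to $W$.} Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Then $\sum_j\vartheta(u_j)\geq1$, and $\vartheta(u_j)$ vanishes near $\{x_j=0\}$. On $\{x_j>0\}$ there is a unique $\gamma_j=\gamma_j(p,y)\in\Gamma_j(p)$ with $y\in B_{\gamma_j}$, and it is locally constant. Denoting the vertices of $K$ by $[\gamma]$, we may therefore define
\[
z(p,y)=\frac{\sum_j\vartheta(u_j)\,[\gamma_j]}{\sum_j\vartheta(u_j)}\in K .
\]
This map is equivariant. Its barycentric coordinates $z_\gamma$ are smooth and, in any metric,
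\begin{equation}\label{lip}
\sum_\gamma|dz_\gamma|\leq Cq\max_j|du_j| .
\end{equation}

The point $z(p,y)$ lies in the simplex spanned by $\{\gamma:y\in B_\gamma\}$. It follows that the map $\bar z:E\to W$, $[p,y]\mapsto[p,z(p,y)]$, is proper. It also follows that its restriction to a fiber of $\Pi$ is properly homotopic to $p\mapsto[p,z_0]$ for some $z_0\in K$. So $\bar z^*\tau$ has integral one on each fiber. Furthermore $\bar z^*\alpha_W=\Pi^*\alpha_X$, since both come from the covering $\tP\times\tX\to E$. Integration along the fibers gives
\begin{equation}\label{pair}
\int_E\bar z^*(\tau\cup\alpha_W)\cup\Pi^*[\omega]=\pm\langle\alpha_X\cup[\omega],[X]\rangle\neq0 .
\end{equation}

\emph{Step 5: slicing.} Identify $\Sp^k\setminus\{*\}$ with $\R^k$. The open set $E'=\{G\circ\bar z\neq*\}$ is relatively compact in $E$, and $G\circ\bar z:E'\to\R^k$ is proper. Give $E$ the metric $\Lambda^2|dp|^2+\hat g_p$ and the measure $dp\otimes\mu$. As $\Lambda\to\infty$, derivatives in unit directions of $\tP$ tend to zero locally uniformly. So for large $\Lambda$ we have, on $E'$,
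\[
|du_j|\leq2\eps,\qquad S_E\geq(1-\eps_0)S\circ\Pi+\tfrac14\eps_0\min S .
\]
By \eqref{lip}, the local Lipschitz constant of $G\circ\bar z$ over $(-3,3)^k$ is at most $C_r\eps$, with $C_r$ independent of $\eps$. Smoothing gives a proper map $F:E'\to\R^k$, uniformly close to $G\circ\bar z$, with $|dF_i|\leq2C_r\eps$ on $N=F^{-1}(I^k)$. By \eqref{pair}, $\deg_{\Pi^*\omega}(F|_N)\neq0$.

For small $\eps$, Proposition \ref{descent} applies to $N$ with $\ell=2C_r\eps$ and $\sigma=(1-\eps_0)S\circ\Pi$. Let $f$ be the restriction of $\Pi$ to the resulting sphere. Since $\hat g_p\geq g$, the map $\Pi$ does not increase areas, and so $f$ has the required properties.
\end{proof}

The inequality in Theorem \ref{thmB} follows. Take $\mu=dv_g$, let $\omega$ be pulled back from $\Sp^2$, and let $\alpha$ be pulled back from a class in $H^n(B\pi_1(Y);\Q)$ that is nonzero on $[Y]$.

\subsection{Manifolds with boundary}
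Let $M$, $Y$ and $F$ be as in Theorem \ref{thmA}. We may assume that $F$ is smooth. Let $\xi$ be the pullback to $\partial M$ of the angular form of $\partial\D^2$. Let $\alpha\in H^n(B\pi_1(M);\Q)$ be the pullback of a class that is nonzero on $[Y]$. Since $F|_{\partial M}$ has the same degree as $F$,
\begin{equation}\label{bdrypair}
\langle\alpha\cup[\xi],[\partial M]\rangle\neq0 .
\end{equation}
For a metric $g$ and smooth functions $\sigma$ on $M$ and $\eta$ on $\partial M$, put
\[
\cQ_{g,\sigma,\eta}(v)=\int_M\big(4|\nabla v|^2+(R_g-\sigma)v^2\big)+2\int_{\partial M}(H_g-\eta)v^2,\qquad v\in H^1(M).
\]
If this form is positive definite, then it is coercive, by compactness of the maps from $H^1(M)$ to $L^2(M)$ and $L^2(\partial M)$. The next statement makes no pointwise assumption on $R_g$ or $H_g$. This will matter in Section 4.

\begin{proposition}\label{spectral}
Let $n\geq2$ and $\sigma,\eta\geq0$. If $g$ is any metric on $M$ for which $\cQ_{g,\sigma,\eta}$ is positive definite, then $\cF_M\neq\emptyset$ and
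\[
\inf_{\Sigma\in\cF_M}\Big(\frac12\int_\Sigma\sigma+\int_{\partial\Sigma}\eta\Big)\leq2\pi .
\]
\end{proposition}

\begin{proof}
We smooth the double, in the spirit of \cite{GL1,Miao}. Fix $\lambda>0$ with $\cQ_{g,\sigma,\eta}(v)\geq2\lambda\|v\|_{H^1}^2$. Near $\partial M$ write $g=ds^2+g_s$, where $s$ is the distance to $\partial M$. Let $X$ be the double of $M$, with the signed distance $t$ as collar coordinate.

For small $\delta>0$ choose a smooth even function $\zeta$ with $\zeta(t)=|t|$ for $|t|\geq\delta$ and $0\leq\zeta''\leq C/\delta$. Thus $\int\zeta''=2$. Replace the doubled metric on $\{|t|\leq\delta\}$ by $dt^2+g_{\zeta(t)}$. The resulting smooth metrics $g^\delta$ converge uniformly to the doubled metric as $\delta\to0$. Since $\tr_{g_s}\partial_sg_s=-2H_g$ at $s=0$,
\[
R_{g^\delta}=2\zeta''H_g+O(1)\quad\text{on }\{|t|\leq\delta\}.
\]
Let $\pi_\delta:X\to M$ be the folding map, modified on the collar to $(y,t)\mapsto(y,\varrho(|t|))$. Here $\varrho=0$ on $[0,\delta]$, $\varrho(s)=s$ for $s\geq\sqrt\delta$, and $0\leq\varrho'\leq1+o(1)$. The map $\pi_\delta$ is smooth and $(1+o(1))$-Lipschitz. Put
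\[
\sigma_\delta=\sigma\circ\pi_\delta+2\zeta''\eta+\lambda>0 .
\]
For $v\in H^1(X)$, let $v_\pm$ be its restrictions to the two halves. The trace inequality and the estimate $\int_{\partial M}|v(\cdot,t)^2-v(\cdot,0)^2|\leq C|t|^{1/2}\|v\|_{H^1}^2$ give
\begin{multline*}
\int_X\big(4|\nabla v|^2+(R_{g^\delta}-\sigma_\delta)v^2\big)dv_{g^\delta}\\
=\cQ_{g,\sigma,\eta}(v_+)+\cQ_{g,\sigma,\eta}(v_-)-\lambda\|v\|_{L^2}^2+o(1)\|v\|_{H^1}^2,
\end{multline*}
uniformly in $v$. So this form is positive definite for small $\delta$. Let $v>0$ be its first eigenfunction. By \eqref{weight}, $S(g^\delta,v^2dv_{g^\delta})\geq\sigma_\delta$.

The form $\omega=\zeta''(t)\,dt\wedge\xi$ is closed, and $\langle\pi_\delta^*\alpha\cup[\omega],[X]\rangle\neq0$ by \eqref{bdrypair}. Proposition \ref{closed} gives a map $f:\Sp^2\to X$ with $\int f^*\omega\neq0$ and
\begin{equation}\label{sphere}
\int_{\Sp^2}\sigma\circ\pi_\delta\,dA+2\int_{\Sp^2}\zeta''\eta\,dA\leq8\pi+\delta .
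\end{equation}
Here functions and metrics are pulled back by $f$. As $\dim X\geq4$, we may take $f$ to be an immersion, by Whitney's theorem.

For a regular value $t_0\in(-\delta,\delta)$ of $t\circ f$, let $c_{t_0}\subset\Sp^2$ be the level set. By Stokes' theorem $\int_{c_{t_0}}\xi$ does not depend on $t_0$. So it equals $\pm\frac12\int f^*\omega\neq0$. By the coarea formula, we can choose $t_0$ so that the second term of \eqref{sphere} is at least $4\int_{c_{t_0}}\eta$. Let $c$ be a component of $c_{t_0}$ with $\int_c\xi\neq0$. It divides $\Sp^2$ into two disks. One of them, $D$, carries at most half of the first term of \eqref{sphere}. Hence
\[
2\int_D\sigma\circ\pi_\delta+4\int_{\partial D}\eta\leq8\pi+\delta .
\]
The map $\pi_\delta\circ f$ sends $\partial D$ to a loop in $\partial M$ on which $\xi$ has nonzero integral. This loop is not contractible in $\partial M$. Since $\dim M\geq4$, we can approximate $\pi_\delta\circ f|_D$ in $C^1$ by immersions with boundary in $\partial M$. These belong to $\cF_M$, and letting $\delta\to0$ finishes the proof.
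\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thmA}]
Take $\sigma=(1-\eps)R_g$ and $\eta=(1-\eps)H_g$. Since $R_g$ and $H_g$ are nonnegative and not both identically zero, $\cQ_{g,\sigma,\eta}$ is positive definite. For $n\geq2$, Proposition \ref{spectral} gives \eqref{integral} as $\eps\to0$, and \eqref{main} follows. For $n=1$, the same proof without the perturbations to immersions gives a noncontractible loop in $\partial M$ that is contractible in $M$. So $\cF_M\neq\emptyset$ by the loop theorem, and Theorem \ref{ambrozio} applies.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $Y^n$, $n\geq5$, be closed, connected, oriented and not rationally essential. Then \eqref{main} fails for some $(M,g)$ with $R_g>0$ and totally geodesic boundary which maps to $\D^2\times Y$ with nonzero degree.
\item For $n\geq3$, \eqref{main} fails for some metric on $\D^2\times T^n$ with $H_g\equiv1$.
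\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Gamma=\pi_1(Y)$. There is a natural isomorphism $\Omega_*^{SO}(\,\cdot\,)\otimes\Q\cong H_*(\,\cdot\,;\Q)\otimes\Omega_*^{SO}$. So a multiple of $[Y]\otimes1$ is represented by a map $Y'\to Y$ of nonzero degree whose class in $\Omega_n^{SO}(B\Gamma)$ is zero. By surgeries in dimensions $0$ and $1$, we make $Y'$ connected and $\pi_1(Y')\to\Gamma$ an isomorphism. Then we take the connected sum with the nontrivial linear $\Sp^{n-2}$-bundle over $\Sp^2$. This keeps the bordism class and makes the universal cover of $Y'$ non-spin.

By the bordism theorem \cite{GL2,RS}, a closed connected oriented manifold of dimension at least five with non-spin universal cover admits positive scalar curvature as soon as some representative of its class in $\Omega_n^{SO}(B\pi_1)$ does. So $Y'$ has such a metric. The product $M=\Sp^2_+\times Y'$ has $\cA=2\pi$ and $\inf R_g>2$.

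(2) Fix a metric $\gamma_0$ on $\D^2$ with boundary length $4\pi$ and geodesic curvature $1$. Let $\gamma_1$ agree with $\gamma_0$ near $\partial\D^2$ and have area less than $\eps$. Put $\gamma_s=(1-s)\gamma_0+s\gamma_1$. For arbitrarily small $\rho$, the connected sum construction of \cite{GL2}, applied to a flat torus, gives a metric $g_T$ on $T^n$ with $R\geq-1$ containing a cylinder $\Sp^{n-1}(\rho)\times[0,1]$ closed off by a cap, with $R\geq\rho^{-2}$ on both.

Let $s:T^n\to[0,1]$ be $1$ on the cap, a fixed cutoff function of the height on the cylinder, and $0$ elsewhere. For small $\rho$, the metric $g=\gamma_{s(y)}+g_T$ has $R_g\geq\min R_{\gamma_0}-1$. It also has $H_g\equiv1$, $\cL=4\pi$ and $\cA<\eps$. So \eqref{main} fails when $\eps$ is small.
\end{proof}

\section{Proof of the rigidity}

\begin{proof}[Proof of the equality statement in Theorem \ref{thmA}]
Put $\kappa=\frac12\inf R_g$ and $h=\inf H_g$.

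Suppose first that the universal cover is $\R^n\times\Sigma_0$. A disk in $\cF_M$ lifts to a disk whose boundary is not contractible in $\R^n\times\partial\Sigma_0$. Its projection to $\Sigma_0$ therefore has nonzero degree. Since $\{0\}\times\Sigma_0$ projects to an element of $\cF_M$, we get $\cA=|\Sigma_0|$ and $\cL=|\partial\Sigma_0|$. Equality in \eqref{main} is then the Gauss--Bonnet formula.

Conversely, suppose that $\kappa\cA(M,g)+h\cL(M,g)=2\pi$. By Theorem \ref{ambrozio} we may assume $n\geq2$. We perturb the metric, as in the classical argument of Bourguignon; for the closed case compare \cite{Zhu,BZ}.

\emph{Step 1: an eigenvalue bound.} Let $\lambda(g')$ be the lowest eigenvalue of $\cQ_{g',2\kappa,h}$ relative to $L^2(M,g')$. We claim that
\begin{equation}\label{lambda}
\lambda(g')\leq0\quad\text{whenever }g'\geq g .
\end{equation}
Otherwise $\cQ_{g',2(1+\eps)\kappa,(1+\eps)h}$ is positive definite for some $\eps>0$. Areas and lengths for $g'$ are at least those for $g$. So Proposition \ref{spectral} gives $(1+\eps)(\kappa\cA(M,g)+h\cL(M,g))\leq2\pi$, a contradiction.

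Taking $g'=g$ in \eqref{lambda} shows that $R_g\equiv2\kappa$ and $H_g\equiv h$. Thus $\lambda(g)=0$. This eigenvalue is simple and its eigenfunctions are constant.

\emph{Step 2: Ricci curvature and convexity.} Let $\mathsf k\geq0$ be a smooth symmetric $2$-tensor. Let $\nu$ be the outer normal of $\partial M$ and $B^{\partial M}$ its second fundamental form. Along the path $g+t\mathsf k$, at $t=0$,
\begin{align*}
\dot R&=\dv(\dv\mathsf k-d\tr\mathsf k)-\langle\Ric,\mathsf k\rangle,\\
2\dot H&=-(\dv\mathsf k-d\tr\mathsf k)(\nu)-\dv_{\partial M}\big(\mathsf k(\nu,\cdot)^\top\big)-\langle B^{\partial M},\mathsf k\rangle .
\end{align*}
The first variation of a simple eigenvalue and \eqref{lambda} give
\[
0\geq\operatorname{vol}(M)\frac d{dt}\Big|_{t=0}\lambda(g+t\mathsf k)=\int_M\dot R+2\int_{\partial M}\dot H
=-\int_M\langle\Ric,\mathsf k\rangle-\int_{\partial M}\langle B^{\partial M},\mathsf k\rangle .
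\]
Tensors supported in the interior show that $\Ric\geq0$. Tensors with fixed boundary values, supported in shrinking collars, show that $B^{\partial M}\geq0$.

\emph{Step 3: splitting.} A compact $(n+2)$-manifold with $\Ric\geq0$ and convex boundary is an $\mathrm{RCD}(0,n+2)$ space (see \cite{Han}). By the Cheeger--Gromoll theorem for such spaces \cite[Theorem 3.6]{MW}, its universal cover is isometric to $\R^k\times\Sigma_0$ with $\Sigma_0$ compact. The Euclidean coordinates are affine along geodesics, so they are smooth and have parallel gradients. These gradients are tangent to the boundary, because translations preserve it. Hence $\Sigma_0$ is a smooth simply connected manifold with nonempty boundary, and the product is Riemannian.

Since $\Sigma_0$ contains no line, deck transformations preserve the splitting. Since $\Sigma_0$ is compact, the induced isometric action of $\pi_1(M)$ on $\R^k$ is proper. Therefore $H^j(B\pi_1(M);\Q)\cong H^j(\R^k/\pi_1(M);\Q)$ vanishes for $j>k$. The class $\alpha$ in \eqref{bdrypair} is nonzero, so $k\geq n$ and $\dim\Sigma_0\leq2$.

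If $\Sigma_0$ were an interval, then $\kappa=h=0$, contrary to the assumed equality. So $k=n$ and $\Sigma_0$ is a disk. By Step 1, its Gaussian curvature is $\kappa$ and its boundary has geodesic curvature $h$.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem \ref{thmB}]
Suppose $\cA(X,g)=4\pi$. By Proposition \ref{closed} and \eqref{weight}, the lowest eigenvalue of $-4\Delta_{g'}+R_{g'}-2$ is nonpositive for all $g'\geq g$. The three steps above, without boundary terms, give $R_g\equiv2$, $\Ric\geq0$ and $\tX=\R^k\times\Sigma_0$, with $\Sigma_0$ closed, simply connected and of dimension at most two. So $\Sigma_0$ is the unit $2$-sphere. Conversely, a homotopically nontrivial sphere in $\Sp^2\times\R^n$ projects onto $\Sp^2$, so every quotient of this product has $\cA=4\pi$.
\end{proof}

\end{document}
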